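\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Homeo}{Homeo}

\title[Systems with Lyapunov stable center]{Homogeneity and classification of partially hyperbolic systems with Lyapunov stable center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
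We determine the structure of transitive partially hyperbolic diffeomorphisms whose center is Lyapunov stable in both directions of time, in any center dimension and without assuming compact leaves. On a principal bundle with compact fiber, the center foliation becomes the orbit foliation of a Lie group action that commutes with the dynamics and preserves the equilibrium measure of every potential with the Bowen property. When the stable and unstable bundles are one-dimensional we obtain a complete classification: up to finite covers and iterates, the map is an isometric extension of a hyperbolic automorphism of $\TT^2$, an isometric extension of the time-$1$ map of a three-dimensional topological Anosov flow, or an affine map of a homogeneous space. The group is built from limits of iterates of one center leaf, and the classification comes from the way it rescales reference measures on the strong leaves.
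\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Results and applications}

\section{Introduction}

Let $f$ be a diffeomorphism of a closed manifold $M$ with a partially hyperbolic splitting $TM=E^s\oplus E^c\oplus E^u$. When $E^c$ is trivial and $f$ is transitive, each H\"older potential has exactly one equilibrium measure \cite{Bow}. Climenhaga, Pesin and Zelerowicz \cite{CPZ} extended this theorem to potentials with the Bowen property for systems whose center is \emph{Lyapunov stable}, so that points which start close together on a center leaf never move far apart. For center isometries with minimal strong foliations, Carrasco and Rodriguez Hertz \cite{CRH} gave a second construction and proved the Bernoulli property.

Lyapunov stability makes no reference to symmetry. Yet the standard examples, such as time-$1$ maps of Anosov flows and frame flows, isometric extensions, and ergodic toral automorphisms that rotate the center, all come from group actions. This raises two questions: which systems satisfy the condition, and which measures does the theory produce?

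We address these questions for transitive maps that are Lyapunov stable along the center in both directions of time. The precise conditions are in \S\ref{sec:prelim}, and the theorems are in \S\ref{sec:main}. Informally, we prove the following.
\begin{itemize}
\item In every dimension, $f$ is the quotient by a compact group of a map that commutes with a Lie group action along the center. In particular, the center leaves are locally homogeneous Riemannian manifolds, and $f$ acts on them by isometries.
\item The equilibrium measures of \cite{CPZ} are invariant under this action.
\item If $\dim E^s=\dim E^u=1$, then for any center dimension $f$ belongs to one of three explicit families. If no center leaf is compact, then $f$ is algebraic, and every potential with the Bowen property has Haar measure as its equilibrium measure.
\end{itemize}
We do not obtain a classification for strong bundles of higher dimension. Taking products with an irrational rotation shows that it would include the classification of transitive Anosov diffeomorphisms. Nor do we treat the one-sided stability allowed in \cite{CPZ}.

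The closest earlier work is that of Bonatti and Zhang \cite{BZ}. For one-dimensional center they constructed an invariant center metric and, in the oriented case, a commuting flow. They then classified these maps on $3$-manifolds, in accordance with a conjecture of Pujals; see \cite{HP} for background and \cite{CPR,Feng} for other results in dimension three. Our first and third results extend their two theorems to arbitrary center dimension. The algebraic family, in which every center leaf is dense, does not occur in their setting.

Other classification results with higher-dimensional center start from additional structure. Bohnet \cite{Boh} and Gogolev \cite{Gog} assume that all center leaves are compact. Barbot and Maquera \cite{BM1,BM2} study codimension one Anosov actions of abelian and nilpotent groups, and \cite{DSVX} treats actions of higher rank; there a smooth action is given in advance. In our setting the group must be constructed, it acts only by homeomorphisms, and it may be semisimple.

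Several of our tools have antecedents. Taking limits of iterates along a center leaf is an idea of \cite{BZ}, and the resulting bundle resembles Brin's reduction of compact group extensions \cite{Brin}. The reference measures are of Margulis type \cite{Mar}, and we build them by Patterson's summation method \cite{Pat}. The analysis of orbit closures is modeled on Molino's theory of Riemannian foliations \cite{Mol}. The use of $C^1$-homogeneity to gain regularity follows \cite{Wil}.

In \S\ref{sec:prelim} we fix the setting and state the results that we quote. In \S\ref{sec:charts} we define the bundle and the group. The main theorems appear in \S\ref{sec:main}, with consequences and examples in \S\ref{sec:app}. Their proofs occupy \S\S\ref{sec:basic}--\ref{sec:class}. Two routine lemmas are proved in Appendix \ref{appendix}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partial hyperbolicity and Lyapunov stability}
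Throughout, $M$ is a closed connected Riemannian manifold and $f\colon M\to M$ is a $C^1$ diffeomorphism. We assume that there is a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero subbundles such that
\[
\|Dfv^s\|<\min\{1,\|Dfv^c\|\},\qquad \max\{1,\|Dfv^c\|\}<\|Dfv^u\|
\]
for all unit vectors $v^*\in E^*(x)$. The strong foliations are denoted by $W^s$ and $W^u$. The map is \emph{dynamically coherent} if there are invariant foliations $W^{cs}$ and $W^{cu}$ tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$; their intersection is the center foliation $W^c$. We write $d^*$ for distance in the leaves of $W^*$, and $W^*_\eps(x)$ for the ball of radius $\eps$ in $W^*(x)$. Our two conditions are the following.
\begin{enumerate}[label=\upshape{(N\arabic*)}]
\item\label{N1} $f$ is dynamically coherent, and for every $\theta>0$ there is $\delta>0$ such that $d^c(x,y)\le\delta$ implies $d^c(f^nx,f^ny)\le\theta$ for all $n\in\ZZ$.
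\item\label{N2} $f$ is topologically transitive.
\end{enumerate}

\begin{remark}
Condition \ref{N1} holds if $f$ is \emph{topologically neutral} in the sense of \cite{BZ}, that is, if the center is Lyapunov stable for $f$ and for $f^{-1}$. Coherence is then automatic \cite[Theorem 7.5]{HHU}. In particular, \ref{N1} holds if $\sup_{n\in\ZZ}\|Df^n|E^c\|<\infty$.
\end{remark}

Coherence gives a local product structure. If $y$ is close to $x$, there is exactly one short path that starts at $x$, follows $W^s$ and then $W^u$, and ends in $W^c_\loc(y)$. The same holds with $s$ and $u$ exchanged. We put $[x,y]=W^u_\loc(x)\cap W^{cs}_\loc(y)$. The map is \emph{accessible} if any two points are joined by a path made of finitely many stable and unstable arcs.

\subsection{Equilibrium measures}
An \emph{equilibrium measure} for a continuous function $\ph$ is an invariant probability measure that maximizes $h_\mu(f)+\int\ph\,d\mu$. Write $S_n\ph=\sum_{k<n}\ph\circ f^k$. We say that $\ph$ has the \emph{Bowen property} if the oscillation of $S_n\ph$ on the sets $W^{cs}_\loc(x)$ and $f^{-n}W^u_\loc(x)$ is bounded independently of $x$ and $n\ge0$.

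\begin{theorem}[{\cite[Theorem 4.7]{CPZ}}]\label{thm:CPZ}
Suppose that $f$ satisfies the standing assumptions of \cite[\S4.1]{CPZ}, with $\Lambda=M$ and $E^{cs}=E^s\oplus E^c$, and that $\ph$ has the Bowen property. Then $\ph$ has a unique equilibrium measure $\mu_\ph$. It has full support and local product structure, and it has the Gibbs property: a Bowen ball of order $n$ and fixed small radius about $x$ has measure comparable to $e^{S_n\ph(x)-nP(\ph)}$, where $P(\ph)$ is the pressure.
\end{theorem}

We use local product structure in this form: if $\mu_\ph(Y)=1$, then $[x,y]\in Y$ for almost every pair of nearby points $x,y$.

\subsection{Transformation groups}
We quote two results.

\begin{theorem}[\cite{MZ,HK}]\label{thm:MZ}
A second countable locally compact group that acts continuously, faithfully and transitively on a connected topological manifold is a Lie group. In particular, a connected locally Euclidean topological group is a Lie group.
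\end{theorem}

\begin{theorem}[\cite{RSS}]\label{thm:RSS}
Let $\Sigma$ be a locally compact subset of a $C^1$ manifold. Suppose that for any $a,b\in\Sigma$ there is a $C^1$ diffeomorphism from a neighborhood $U$ of $a$ onto a neighborhood $V$ of $b$ that takes $a$ to $b$ and $\Sigma\cap U$ onto $\Sigma\cap V$. Then $\Sigma$ is a $C^1$ submanifold.
\end{theorem}

Let $H$ be a connected Lie group, $\Gamma$ a cocompact lattice, and $K\subset H$ a compact subgroup acting freely on $\Gamma\backslash H$. A homeomorphism of $\Gamma\backslash H/K$ is \emph{affine} if it is induced by $h\mapsto h_0\vartheta(h)$, where $h_0\in H$ and $\vartheta$ is an automorphism of $H$.

\section{Center charts}\label{sec:charts}

Assume \ref{N1} and \ref{N2}, and fix a point $x_0$ whose forward and backward orbits are both dense. Let $p_0\colon X\to W^c(x_0)$ be the universal covering, with the lifted metric on $X$, and fix $o\in p_0^{-1}(x_0)$. We regard $p_0$ as a point of $C(X,M)$, with the topology of uniform convergence on compact sets. On this space define
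\[
F(p)=f\circ p,\qquad \pi(p)=p(o).
\]
A \emph{center chart} is an element of the orbit closure
\[
P=\overline{\{F^np_0:n\in\ZZ\}}.
\]
We write $pg$ for $p\circ g$, and set
\[
G=\{g\in\Homeo(X):p_0g\in P\},\qquad K=\{g\in G:go=o\}.
\]
The symmetry comes from the fact that composition on the right commutes with composition on the left. The point that needs care is that $f$ is not minimal, so the fibers of $\pi\colon P\to M$ could be larger over some points than over $x_0$. We rule this out by sliding charts along the strong foliations.

\section{Main results}\label{sec:main}

\subsection{Results in every dimension}
The first theorem is proved in \S\ref{sec:basic}.

\begin{theorem}\label{thm:group}
If $f$ satisfies \ref{N1} and \ref{N2}, then the following hold.
\begin{enumerate}[label=\upshape{(\arabic*)}]
\item $G$ is a Lie group with finitely many components, $K$ is compact, and $X=G/K$.
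\item $P$ is a closed topological manifold, $F$ is a transitive homeomorphism of $P$, and $G$ acts on $P$ continuously and locally freely, commuting with $F$.
\item $\pi\colon P\to M$ is a principal $K$-bundle with $\pi F=f\pi$, and the $G$-orbits are the preimages of the center leaves.
\item Each $p\in P$ is a universal covering of a center leaf. Any $G$-invariant Riemannian metric on $G/K$ descends through these coverings to all center leaves, and $f$ and the stable and unstable holonomies are local isometries of the resulting metrics.
\end{enumerate}
\end{theorem}

The smooth structure that a leaf receives from $G/K$ may differ from its original one, as for the product of an Anosov map with a circle diffeomorphism that is not smoothly conjugate to its rotation. Accessibility prevents this. The next two theorems are proved in \S\ref{sec:reg}.

\begin{theorem}\label{thm:isometry}
If $f$ is $C^2$, accessible, and satisfies \ref{N1} and \ref{N2}, then $Df|E^c$ is an isometry for some continuous Riemannian metric on $E^c$.
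\end{theorem}

\begin{theorem}\label{thm:measure}
Suppose that $f$ satisfies \ref{N1}, and that $f$ and $\ph$ are as in Theorem \ref{thm:CPZ}. Then the $K$-invariant lift of $\mu_\ph$ to $P$ is ergodic for $F$ and invariant under all of $G$.
\end{theorem}

\subsection{Classification}
The following is our main result; it is proved in \S\S\ref{sec:ref}--\ref{sec:class}. Isometries refer to the metrics of Theorem \ref{thm:group}. By a \emph{topological Anosov flow} on a closed $3$-manifold we mean a continuous expansive flow with nonsingular weak stable and unstable foliations.

\begin{theorem}\label{thm:class}
Suppose that $f$ satisfies \ref{N1} and \ref{N2} and that $\dim E^s=\dim E^u=1$. Then there are a connected finite cover $M'$ of $M$ and a lift $f'$ of a positive iterate of $f$ for which one of the following holds.
\begin{enumerate}[label=\upshape{(\arabic*)}]
\item\label{c1} $M'$ is a fiber bundle over $\TT^2$ whose fibers are the center leaves. The map $f'$ covers a hyperbolic automorphism and is isometric on fibers.
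\item\label{c2} $M'$ is a bundle with compact fibers over a closed $3$-manifold carrying a transitive topological Anosov flow, and the center leaves are the preimages of the orbits. The map $f'$ covers the time-$1$ map of the flow and is isometric on fibers.
\item\label{c3} Every center leaf is dense, and $f'$ is topologically conjugate to an affine map of a space $\Gamma\backslash H/K$. The stable and unstable directions generate an ideal in the Lie algebra of $H$ that is isomorphic to $\RR^2$, to the Heisenberg algebra, or to $\mathfrak{sl}_2(\RR)$.
\end{enumerate}
\end{theorem}

\section{Applications}\label{sec:app}

\subsection{Rigidity and equilibrium measures}
Topological Anosov flows have closed orbits, so cases \ref{c1} and \ref{c2} have compact center leaves. This gives the following.

\begin{corollary}
In the setting of Theorem \ref{thm:class}, if $f$ has no compact center leaf, then up to a finite cover and an iterate it is topologically conjugate to an affine map.
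\end{corollary}

The classification also identifies the measures of Theorem \ref{thm:CPZ}. The proof is in \S\ref{sec:cor}.

\begin{corollary}\label{cor:measures}
Assume the hypotheses of Theorems \ref{thm:measure} and \ref{thm:class}, and let $\mu'$ be the lift of $\mu_\ph$ to $M'$ that gives equal weight to the sheets.
\begin{enumerate}[label=\upshape{(\alph*)}]
\item In cases \ref{c1} and \ref{c2}, the conditional measures of $\mu'$ on the fibers are the normalized volumes. In case \ref{c2}, the projection of $\mu'$ is invariant under the flow.
\item In case \ref{c3}, $\mu'$ is Haar measure, and there is $c\in\RR$ with $\sup_n\|S_n\ph-nc\|_\infty<\infty$.
\end{enumerate}
\end{corollary}

\subsection{Examples}

\begin{example}
Let $f$ be the automorphism of $\TT^4$ given by the companion matrix of $x^4-x^3-x^2-x+1$. It rotates its two-dimensional center by an irrational angle. Here $G=\RR^2\rtimes SO(2)$ and $P=\TT^4\times S^1$, and we are in case \ref{c3} with an abelian ideal. Center translations do not commute with $f$ on $\TT^4$, which is why Theorem \ref{thm:group} passes to a bundle.
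\end{example}

\begin{example}
Let $\Gamma$ be a torsion-free irreducible cocompact lattice in $PSL_2(\RR)\times PSL_2(\RR)$, and put $M=\Gamma\backslash(PSL_2(\RR)\times\mathbb H^2)$. Let $f$ be the time-$1$ map of the geodesic flow in the first factor. It is transitive by Moore's ergodicity theorem, and its center leaves are dense and modeled on $\RR\times\mathbb H^2$. This is case \ref{c3} with the ideal $\mathfrak{sl}_2(\RR)$.
\end{example}

\begin{example}
Transitivity cannot be dropped. The product of an Anosov map with the identity on any closed manifold satisfies \ref{N1}, and its center leaves need not be locally homogeneous. In dimension three, \cite{BPP} gives maps satisfying \ref{N1} that are not conjugate to any of our models.
\end{example}

\part{Proofs}

\section{Basic properties of center charts}\label{sec:basic}

We write $B(\xi,r)$ for balls in $X$. The following consequence of \ref{N1} is proved in Appendix \ref{appendix}.

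\begin{lemma}\label{lem:charts}
The space $P$ is compact, $\pi(P)=M$, and each $p\in P$ is a covering map onto a center leaf. There is $r_0>0$ such that each $p$ is injective on balls of radius $r_0$. For every $\theta>0$ there is $\delta>0$ such that for all $p\in P$ and $\xi\in X$,
\begin{equation}\label{eq:uniform}
p(B(\xi,\delta))\subset W^c_\theta(p\xi),\qquad W^c_\delta(p\xi)\subset p(B(\xi,\theta)).
\end{equation}
\end{lemma}

Thus if $p,q\in P$ and $q(\xi)=p(\xi')$, there is a unique $g\in\Homeo(X)$ with $q=pg$ and $g\xi=\xi'$. By \eqref{eq:uniform}, the homeomorphisms obtained in this way and their inverses form a uniformly equicontinuous family.

\subsection{The group}

\begin{lemma}\label{lem:Lie}
$G$ is a Lie group with finitely many components that acts transitively on $X$. The subgroup $K$ is compact, and $Pg=P$ for all $g\in G$.
\end{lemma}
\begin{proof}
The map $p\mapsto pg$ is continuous and commutes with $F$, so $p_0g\in P$ implies $Pg\subset P$. Hence $G$ is a closed subsemigroup of $\Homeo(X)$. Since $X$ is a proper length space, equicontinuity and the Arzel\`a--Ascoli theorem show that $\{g\in G:go\in C\}$ is compact for each compact $C\subset X$. In particular $K$ is a compact subsemigroup of a topological group, and so it is a group.

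Given $\xi\in X$, choose $q\in P$ with $q(o)=p_0(\xi)$. Then $q=p_0g$ with $g\in G$ and $go=\xi$. So $Go=X$. Given $g\in G$, we can therefore find $g'\in G$ with $g'o=g^{-1}o$. Then $gg'\in K$, and $g^{-1}=g'(gg')^{-1}\in G$.

Thus $G$ is a second countable locally compact group acting faithfully, properly and transitively on $X$. It is a Lie group by Theorem \ref{thm:MZ}. Since $X=G/K$ is connected, we have $G=G^\circ K$, where $G^\circ$ is the identity component, and so $G/G^\circ$ is finite.
\end{proof}

\begin{lemma}\label{lem:dense}
The forward and backward $F$-orbits of $p_0$ are dense in $P$.
\end{lemma}
\begin{proof}
The limit set $\omega(p_0)$ projects onto $M$, so it contains $p_0k$ for some $k\in K$. Then $\omega(p_0)k=\omega(p_0k)\subset\omega(p_0)$, and so $p_0k^j\in\omega(p_0)$ for all $j\ge1$. The powers of $k$ accumulate at the identity. Hence $p_0\in\omega(p_0)$ and $\omega(p_0)=P$. The backward orbit is treated in the same way.
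\end{proof}

\subsection{Holonomy of charts}
The next lemma is the usual Reeb stability argument; see Appendix \ref{appendix}.

\begin{lemma}\label{lem:slide}
For every $R>0$ and every small $\eps>0$ there is $\eta>0$ with the following property. For $p\in P$ and $y\in W^s_\eta(\pi p)$, there is a unique continuous map $q\colon\overline{B(o,R)}\to W^c(y)$ such that $q(o)=y$ and $q(\xi)\in W^s_\eps(p\xi)$ for all $\xi$. It depends continuously on $(p,y)$.
\end{lemma}

\begin{lemma}\label{lem:hol}
For $p\in P$ and $y\in W^s(\pi p)$ there is a unique continuous map $q\colon X\to W^c(y)$ such that $q(o)=y$ and $d^s(f^nq\xi,f^np\xi)\to0$ as $n\to+\infty$, uniformly for $\xi$ in compact sets. It depends continuously on $(p,y)$ as long as $d^s(\pi p,y)$ stays bounded, and it belongs to $P$.
\end{lemma}
\begin{proof}
On each ball, apply Lemma \ref{lem:slide} to $(F^np,f^ny)$ for large $n$, and compose with $f^{-n}$. The uniqueness in that lemma shows that the result does not depend on $n$. This gives existence, uniqueness and continuity.

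To see that $q\in P$, suppose first that $p$ has a dense forward orbit. Choose $q_1\in P$ with $q_1(o)=y$. Since $q_1$ is a covering and $X$ is simply connected, $q=q_1k$ for a continuous $k\colon X\to X$ that fixes $o$. Take $n_j\to+\infty$ with $F^{n_j}p\to p_0$ and $F^{n_j}q_1\to q_*\in P$. Then $F^{n_j}q\to p_0$, so $q_*k=p_0$. In particular $q_*(o)=x_0$, and so $q_*=p_0k'$ with $k'\in K$. Uniqueness of lifts gives $k'k=\mathrm{id}$. Hence $k\in K$ and $q\in P$.

Such points $p$ are dense by Lemma \ref{lem:dense}, so the general case follows by continuity.
\end{proof}

Let $W^s(p)\subset P$ be the set of charts obtained in this way, and define $W^u(p)$ using $f^{-1}$. These sets project bijectively to the strong leaves of $f$, and we give them the corresponding leaf metrics. They are permuted by $F$. Uniqueness also gives
\begin{equation}\label{eq:equiv}
W^*(p)g=W^*(pg)\qquad\text{for } *=s,u,\text{ whenever }g\in\Homeo(X)\text{ and }p,\,pg\in P.
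\end{equation}

\begin{lemma}\label{lem:orbits}
If $g\in\Homeo(X)$ and $p,pg\in P$, then $g\in G$.
\end{lemma}
\begin{proof}
Choose $m$ with $f^mx_0$ close to $\pi p$. A stable arc followed by an unstable arc leads from $\pi p$ to $W^c(f^mx_0)$. Sliding $p$ along these arcs gives a chart $p'$ with image $W^c(f^mx_0)$, and $p'g\in P$ by \eqref{eq:equiv}. We can write $F^{-m}p'=p_0g_1$. Then both $g_1$ and $g_1g$ lie in $G$, and so does $g$.
\end{proof}

\subsection{Local coordinates}

\begin{lemma}\label{lem:coord}
There are $\eps_0>0$ and a neighborhood $\mathcal N$ of the identity in $G$ such that for every $p\in P$ the map
\[
(p',p'',g)\mapsto p''g,\qquad p'\in W^s_{\eps_0}(p),\quad p''\in W^u_{\eps_0}(p'),\quad g\in\mathcal N,
\]
is injective. Every $q$ close to $p$ is in its image, and the three displacements tend to zero with $d(p,q)$, uniformly in $p$. The same holds with $s$ and $u$ exchanged.
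\end{lemma}
\begin{proof}
The local product structure in $M$ determines $p'$ and $p''$ uniquely by the condition $\pi q\in W^c_\loc(\pi p'')$. Then $q=p''g$ with $go$ close to $o$, and $g\in G$ by Lemma \ref{lem:orbits}. This $g$ is unique, because charts are injective on balls of radius $r_0$.

If $d(p_j,q_j)\to0$, the corresponding elements $g_j$ stay in a compact set. Any limit $g$ satisfies $go=o$ and $pg=p$ for some $p\in P$, so it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Statement (1) is Lemma \ref{lem:Lie}. By Lemma \ref{lem:orbits}, a $G$-orbit consists of all charts with a given image, and the fibers of $\pi$ are the $K$-orbits. The stabilizer of $p$ is the deck group of the covering $p$, which is discrete and meets $K$ trivially. Lemma \ref{lem:coord} gives local coordinates on $P$ and local sections of $\pi$. Together with Lemma \ref{lem:dense}, this proves (2) and (3).

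Two charts of the same leaf differ by an element of $G$, so an invariant metric descends. The map $f$ and the holonomies take charts to charts, which proves (4).
\end{proof}

\section{Proofs of Theorems \ref{thm:isometry} and \ref{thm:measure}}\label{sec:reg}

\subsection{Proof of Theorem \ref{thm:isometry}}
We first show that all center Lyapunov exponents vanish. Suppose that an ergodic measure has a positive one. At a typical point $x$, the local Pesin unstable manifold meets $W^{cs}_\loc(x)$ in a manifold of positive dimension. Take $y\ne x$ in the intersection and very close to $x$, and write $y\in W^s_\loc(z)$ with $z\in W^c_\loc(x)$. The backward orbits of both $y$ and $z$ stay close to that of $x$, which forces $y=z$. Then $d^c(f^{-n}x,f^{-n}y)\to0$, contradicting \ref{N1}. Negative exponents are excluded in the same way.

By \cite{Sch}, the norms $\|Df^{\pm n}|E^c\|$ grow subexponentially, so an iterate of $f$ is center bunched. Consequently the local stable and unstable holonomies between center leaves are $C^1$, and their derivatives depend continuously on the points involved \cite[Theorem B]{PSW}, \cite{Sag}.

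Fix $p\in P$ with image $L$. Give $X$ the smooth structure of $G/K$ and $L$ its original $C^1$ structure, and let $\Sigma\subset X\times L$ be the graph of $p$. Given $\xi,\xi'\in X$, join $p\xi$ to $p\xi'$ by stable and unstable arcs, and slide $p$ along them. This produces $q\in P$ with $q\xi=p\xi'$ and $q=h\circ p$ near $\xi$, where the holonomy $h$ is a local $C^1$ diffeomorphism of $L$. By Lemma \ref{lem:orbits} we also have $q=pg$ with $g\in G$ and $g\xi=\xi'$. The map $g\times h$ carries $\Sigma$ near $(\xi,p\xi)$ onto $\Sigma$ near $(\xi',p\xi')$.

By Theorem \ref{thm:RSS}, $\Sigma$ is a $C^1$ submanifold. The maps $g\times h$ show that its projections to $X$ and $L$ have constant rank. Being local homeomorphisms, they are local diffeomorphisms. So each chart is a local $C^1$ diffeomorphism, and the metrics of Theorem \ref{thm:group} define a $Df$-invariant inner product on $E^c$. It is continuous along center leaves and preserved by the derivatives of the holonomies, so it is continuous on $M$.\qed

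\subsection{Proof of Theorem \ref{thm:measure}}
Let $\hat\mu$ be the $K$-invariant lift of $\mu_\ph$. It is $F$-invariant and has full support. To prove ergodicity, we adapt the Hopf argument of \cite{CPZ}.

Given $\psi\in C(P)$, let $\psi^+$ and $\psi^-$ be the upper limits of its forward and backward Birkhoff averages. They are constant on stable and unstable leaves, respectively. Since $G$ commutes with $F$,
\begin{equation}\label{eq:hopf}
|\psi^\pm(pg)-\psi^\pm(p)|\le\sup_{q\in P}|\psi(qg)-\psi(q)|,
\end{equation}
and the right side tends to zero as $g$ tends to the identity. Birkhoff's theorem and \eqref{eq:hopf} give a set $Y\subset M$ of full measure with $\psi^+=\psi^-$ on all of $\pi^{-1}Y$.

For almost every pair of nearby points $p,p'$, both $\pi p$ and $[\pi p,\pi p']$ lie in $Y$. Let $q\in W^u(p)$ be the point over $[\pi p,\pi p']$. Then $q\in W^s(p')g$ for a small $g$, and
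\[
\psi^+(p)=\psi^-(p)=\psi^-(q)=\psi^+(q).
\]
By \eqref{eq:hopf}, $|\psi^+(p)-\psi^+(p')|$ tends to zero with $d(p,p')$, uniformly over almost all pairs. So $\psi^+$ agrees almost everywhere with a continuous function. That function is invariant, hence constant, and $\hat\mu$ is ergodic.

Now let $g\in G$ be close to the identity, and let $\nu$ be the image of $\hat\mu$ under $g$. It is $F$-invariant and has the same entropy as $\hat\mu$. Since $F$ is equicontinuous on fibers, $\pi$ preserves the entropy of every invariant measure \cite{LW}. The Bowen property bounds $|S_n\ph(\pi(pg))-S_n\ph(\pi p)|$ uniformly, so $\int\ph\,d\pi_*\nu=\int\ph\,d\mu_\ph$. By uniqueness, $\pi_*\nu=\mu_\ph$.

It follows that $\hat\mu$ is the average of the $K$-translates of $\nu$. Since $\hat\mu$ is ergodic, almost all of these translates equal $\hat\mu$, and hence $\nu=\hat\mu$. Finally, $G$ is generated by $K$ and any neighborhood of the identity.\qed

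\section{Reference measures on strong leaves}\label{sec:ref}

From now on, $\dim E^s=\dim E^u=1$.

\subsection{Passing to a finite cover}
Let $\hat P$ be the fourfold cover of $P$ whose points are charts together with orientations of their stable and unstable leaves. Both $F$ and $G$ act naturally on $\hat P$. Let $\hat p_0$ be a lift of $p_0$, and let $P'$ be its component.

\begin{lemma}
If $F^n$ preserves $P'$, where $n\ge1$, then the forward and backward $F^n$-orbits of $\hat p_0$ are dense in $P'$.
\end{lemma}
\begin{proof}
As in Lemma \ref{lem:dense}, with the deck group in place of $K$, the point $\hat p_0$ is forward and backward recurrent for $F$, and hence for $F^n$. So both half-orbits have the same closure $Z$. Finitely many homeomorphic images of $Z$ cover $\hat P$. Thus $Z$ has interior, and $\hat p_0$ lies in the interior.

For small $g$ we get $\hat p_0g\in Z$, and hence $Zg\subset Z$. Moreover $Z$ contains the local stable and unstable leaves of $\hat p_0$. Iterating them backward and forward shows that $Z$ is saturated by both foliations. By Lemma \ref{lem:coord}, $Z$ is open, so $Z=P'$.
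\end{proof}

The quotient $M'=P'/K^\circ$ is a connected finite cover of $M$. We replace $P,M,G,K$ by $P',M',G^\circ,K^\circ$, and $F$ by an iterate that preserves $P'$. After this, $P$ and $G$ are connected, the strong foliations have invariant orientations, and every iterate of $F$ is transitive.

The points with dense forward orbit form a dense set that is saturated by stable leaves and $G$-orbits. By Lemma \ref{lem:coord}, we conclude that
\begin{equation}\label{eq:arc}
\text{every nontrivial unstable arc contains a point with dense forward orbit.}
\end{equation}

\subsection{Conformal lengths}
Let $\ell_0$ be the Riemannian length of unstable arcs, lifted to $P$, and let $v_t$ be the corresponding unit speed flow. A \emph{length} is a nonnegative additive function $\ell$ of compact unstable arcs such that $\ell([p,v_tp])$ is continuous in $(p,t)$ and vanishes at $t=0$. It is \emph{$\lambda$-conformal} if $\ell(FJ)=\lambda\ell(J)$ for every arc $J$. These lengths play the role of the reference measures of \cite{CPZ} for the zero potential. We need them to be continuous and unique.

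\begin{lemma}\label{lem:exist}
There is a nonzero $\lambda$-conformal length for some $\lambda>1$.
\end{lemma}
\begin{proof}
Put $\ell_n(J)=\ell_0(F^nJ)$ and $V_n=\sup\{\ell_n(J):\ell_0(J)\le1\}$. Then $V_n\ge1$ and $V_{n+m}\le2V_nV_m$. So $\lambda=\lim V_n^{1/n}>1$ exists, and $2V_n\ge\lambda^n$. For $z>\lambda$ set
\[
N(z)=\sum_{n\ge0}z^{-n}V_n,\qquad \ell^z=\frac1{N(z)}\sum_{n\ge0}z^{-n}\ell_n .
\]
Then $N(z)\to\infty$ as $z\downarrow\lambda$, and
\begin{align}
\ell^z(FJ)&=z\ell^z(J)-z\ell_0(J)/N(z),\label{eq:conf}\\
\ell^z(J)&\le z^{-k}+k/N(z)\quad\text{if }\ell_k(J)\le1.\label{eq:small}
\end{align}

Call $J'$ \emph{$\eta$-parallel} to $J$ if there is a homeomorphism $h\colon J\to J'$ such that each $h(q)$ lies in $W^s_\eta(q)g$ for some $g$ within $\eta$ of the identity. This relation is preserved by $F$. Given $\eps>0$, continuity of $v$ gives $\eta>0$ such that $|\ell_0(J')-\ell_0(J)|\le\eps$ whenever $J'$ is $\eta$-parallel to an arc $J$ with $\ell_0(J)\le1$. Cutting $F^nJ$ into such arcs, we find that for all $\eta$-parallel arcs and all $n\ge0$,
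\begin{equation}\label{eq:parallel}
|\ell_n(J')-\ell_n(J)|\le\eps(\ell_n(J)+1).
\end{equation}
The same inequality then holds for $\ell^z$, since $\sum z^{-n}\le N(z)$.

If $p'$ is close to $p$ and $0\le t\le1$, then by Lemma \ref{lem:coord} the arcs $[p,v_tp]$ and $[p',v_tp']$ are $\eta$-parallel up to short arcs at their ends. So \eqref{eq:small} and \eqref{eq:parallel} show that the functions $(p,t)\mapsto\ell^z([p,v_tp])$ are bounded and equicontinuous on $P\times[0,1]$ along any sequence $z\downarrow\lambda$. Let $\ell$ be a limit. It is $\lambda$-conformal by \eqref{eq:conf}.

To see that $\ell\ne0$, take $\eps=1$. By compactness there are finitely many arcs $J_i$ such that each arc of length at most $1$ is $\eta$-parallel to a subarc of some $J_i$. Then $V_n\le2\sum_i\ell_n(J_i)+1$ by \eqref{eq:parallel}. Multiplying by $z^{-n}/N(z)$, summing over $n$, and passing to the limit gives $1\le2\sum_i\ell(J_i)$.
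\end{proof}

\begin{lemma}\label{lem:unique}
A nonzero $\lambda$-conformal length is positive on every nontrivial arc, and any two such lengths are proportional.
\end{lemma}
\begin{proof}
The set of $p$ with $\ell([p,v_1p])>0$ is open and nonempty. By \eqref{eq:arc}, an interior point of a given arc $J$ visits this set at arbitrarily large times $n$. Hence $\ell(F^nJ)>0$ for some $n$, and so $\ell(J)>0$.

Let $L=\max\|Df|E^u\|$. By compactness, $\ell$ is bounded away from $0$ and $\infty$ on arcs with $\ell_0\in[1,L]$. Each shorter nontrivial arc has an iterate of this kind. It follows that any two nonzero $\lambda$-conformal lengths $\ell,\ell'$ satisfy $\ell\ge c\ell'$ for some $c>0$. Take the largest such $c$. Then $\ell-c\ell'$ is a $\lambda$-conformal length. If it were nonzero, it would dominate a positive multiple of $\ell'$, contradicting the choice of $c$.
\end{proof}

For $g\in G$, the function $J\mapsto\ell(Jg)$ is again a $\lambda$-conformal length, so it equals $\chi^u(g)\ell$. We parametrize unstable leaves by $\ell$, and repeat the construction with $F^{-1}$ on stable leaves. This proves the following.

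\begin{proposition}\label{prop:flows}
There are continuous flows $u_t$ and $s_r$ on $P$ whose orbits are the unstable and stable leaves, numbers $\lambda>1>\sigma>0$, and continuous homomorphisms $\chi^u,\chi^s\colon G\to\RR_{>0}$ such that
\begin{gather*}
Fu_t=u_{\lambda t}F,\qquad Fs_r=s_{\sigma r}F,\\
u_t(p)g=u_{\chi^u(g)t}(pg),\qquad s_r(p)g=s_{\chi^s(g)r}(pg).
\end{gather*}
\end{proposition}

By Lemma \ref{lem:coord}, the maps $(t,r,g)\mapsto u_ts_r(p)g$ are local coordinates of uniform size.

\section{Proof of Theorem \ref{thm:class}}\label{sec:class}

Let $G_0=\ker\chi^u\cap\ker\chi^s$. This normal subgroup contains $K$ and commutes with both flows. The quotient $A=G/G_0$ is isomorphic to $\RR^k$ with $k\le2$.

The proof has three steps. In \S\ref{sec:dich} we show that either all $G_0$-orbits are compact, or their closures contain entire strong leaves. In \S\ref{sec:compact} we show that the first alternative gives cases \ref{c1} and \ref{c2}. In \S\S\ref{sec:comm}--\ref{sec:alg} we show that in the second alternative the commutator of $u$ and $s$ is the same at every point, so that $u$, $s$ and $G$ generate a Lie group.

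\subsection{A dichotomy for orbit closures}\label{sec:dich}
Let $O(p)=\overline{pG_0}$. If $q=u_ts_r(p)g$, then $O(q)=u_ts_r(O(p))g$. Hence $O(p)$ depends continuously on $p$ in the Hausdorff metric. It is constant on $G_0$-orbits, and therefore on their closures. So the sets $O(p)$ partition $P$.

Let $B$ be the compact connected space of these sets. The flows $u,s$, the group $A$ and the map $F$ all act on $B$. Every point near $b\in B$ has the form $u_ts_r(b)a$, with parameters that are small uniformly in $b$.

\begin{lemma}\label{lem:nocontract}
Let $T$ be a homeomorphism of $B$ that commutes with $A$ and satisfies $Tu_t=u_{\alpha t}T$ and $Ts_r=s_{\beta r}T$, with $\alpha,\beta>0$. Suppose that $\alpha<1$, and that either $\beta\le1$ or $s$ acts trivially on $B$. Then $u$ acts trivially on $B$. The same holds with the roles of $u$ and $s$ exchanged.
\end{lemma}
\begin{proof}
The forward iterates of $T$ are equicontinuous, so $\sup_{n\ge0}d(T^nb,T^nb')$ is a metric giving the topology of $B$. In this metric $T$ is a $1$-Lipschitz surjection of a compact space, hence an isometry. The orbits of $b$ and $u_tb$ are forward asymptotic, so $u_tb=b$.
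\end{proof}

\begin{lemma}\label{lem:dich}
One of the following holds.
\begin{enumerate}[label=\upshape{(\Roman*)}]
\item\label{I} For all sufficiently small nonzero $(t,r,a)\in\RR^2\times A$, we have $u_ts_r(b)a\ne b$ for every $b\in B$.
\item\label{II} Both $u$ and $s$ act trivially on $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
If \ref{I} fails, there are points $b_j$ and nonzero parameters tending to zero with $u_{t_j}s_{r_j}(b_j)a_j=b_j$.

We may assume that $(t_j,r_j)\ne0$. Indeed, if $t_j=r_j=0$, then one of the characters is nontrivial at $a_j$, say $\chi^u(a_j)\ne1$. The point $b_j'=u_{1/j}b_j$ then satisfies $u_t(b_j')a_j=b_j'$ with $t=(\chi^u(a_j)^{-1}-1)/j\ne0$. By symmetry, we may thus assume that $t_j\ne0$ for all $j$.

Apply $F^{n_j}$, where $n_j\ge0$ and $\lambda^{n_j}|t_j|\in[1,\lambda]$, and pass to a limit. This gives $b\in B$ and $t\ne0$ with $u_tb=b$. The point $F^{-n}b$ is fixed by $u_{\lambda^{-n}t}$, so any accumulation point of these points is fixed by the whole flow $u$.

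The set of $p\in P$ such that $O(p)$ is fixed by $u$ is closed and $F$-invariant. We have just shown that it contains an unstable leaf, so by \eqref{eq:arc} it is all of $P$. Thus $u$ acts trivially on $B$. By Lemma \ref{lem:nocontract} with $T=F$, so does $s$.
\end{proof}

\subsection{Compact orbits}\label{sec:compact}
Assume \ref{I}. If $q,q'\in P$ are close and $O(q)=O(q')$, write $q'=u_ts_r(q)g$ with small parameters. Then \ref{I} gives $t=r=0$ and $g\in G_0$. This has two consequences. First, $G_0$-orbits are open in their closures, and each is dense there, so $O(p)=pG_0$ is a compact orbit. Second, by uniqueness of coordinates in $P$, the maps $(t,r,a)\mapsto u_ts_r(b)a$ are injective near zero. So they are local coordinates, and $B$ is a closed manifold of dimension $2+k$.

Choose an $\Ad(K)$-invariant complement $\mathfrak a$ to the Lie algebra of $G_0$ in the Lie algebra $\fg$ of $G$. Since $K\subset G_0$, it acts trivially on $\mathfrak a$. The maps
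\[
(t,r,Y,q)\mapsto u_ts_r(q)\exp Y,\qquad Y\in\mathfrak a,\quad q\in O(p),
\]
are $K$-equivariant local trivializations of $P\to B$. Hence $M\to B$ is a bundle with compact fibers, and the center leaves are the preimages of the $A$-orbits. By Theorem \ref{thm:group}, $f$ is isometric on fibers. It remains to identify the dynamics on $B$.

\smallskip\noindent\emph{Case $k=0$.}
Consider two short $u$-arcs in $B$ that are matched by holonomy along $s$. Their images under $F^n$ are matched by $s$-arcs whose sizes tend to zero. Cutting the images into unit pieces shows that the ratio of their parameter lengths tends to $1$. This ratio does not depend on $n$, so the holonomy preserves the $u$-parameter. Likewise, holonomy along $u$ preserves the $s$-parameter.

Thus $u$ and $s$ commute, and define a transitive locally free action of $\RR^2$ on $B$. So $B$ is a torus, on which $F$ is affine with eigenvalues $\lambda$ and $\sigma$. This is case \ref{c1}.

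\smallskip\noindent\emph{Case $k\ge1$.}
To each $T$ in the group generated by $F$ and $A$, associate the vector $w(T)=(\log\alpha,\log\beta)$, with $\alpha,\beta$ as in Lemma \ref{lem:nocontract}. That lemma shows that no nonzero vector $w(T)$ lies in $(-\infty,0]^2$. Hence the $k$-dimensional subspace $w(A)$ is a line of negative slope. It contains $w(F)$, since otherwise some line $nw(F)+w(A)$ would meet the open negative quadrant.

We can therefore write the $A$-action as a flow $\phi^\tau$ with
\[
\phi^\tau u_t=u_{\lambda^\tau t}\phi^\tau,\qquad \phi^\tau s_r=s_{\sigma^\tau r}\phi^\tau.
\]
In view of the local coordinates, this is a topological Anosov flow on the $3$-manifold $B$.

The map $T=F\phi^{-1}$ commutes with $u$, $s$ and $\phi$, so its iterates are equicontinuous. Hence there are $m\ge1$ for which $T^m$ is arbitrarily close to the identity. For such $m$, write $T^mb=\phi^\tau u_ts_rb$ with small parameters. Then
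\[
T^m\phi^nb=\phi^\tau u_{\lambda^nt}s_{\sigma^nr}\phi^nb\qquad(n\in\ZZ).
\]
Since $T^m$ moves every point very little, uniqueness of coordinates forces $t=r=0$. Thus $T^mb=\phi^{\tau(b)}b$ for every $b$. Commutation with $u_t$ now gives
\[
\phi^{\tau(u_tb)}u_tb=\phi^{\tau(b)}u_{\lambda^{-\tau(b)}t}b,
\]
and taking $t\ne0$ small shows that $\tau(b)=0$. So $F^m=\phi^m$ on $B$. The flow is transitive because $F^m$ is, and after rescaling time we are in case \ref{c2}.

\subsection{The commutator is constant along strong leaves}\label{sec:comm}
Assume \ref{II} from now on. The $A$-orbits in $B$ are open, so there is only one. Hence every $G$-orbit is dense in $P$. Moreover, fixing any $p_*\in P$, there is a compact set $D\subset G$ with $P=O(p_*)D$.

For $(t,r)$ in a small square $\square_\eps=[-\eps,\eps]^2$, define $\Phi_p(t,r)=(t',r',Y)\in\RR^2\times\fg$ by
\[
s_ru_t(p)=u_{t'}s_{r'}(p)\exp Y.
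\]
This is continuous in $(p,t,r)$. By Proposition \ref{prop:flows}, for $(t,r)$ near zero we have
\begin{align}
\Phi_{Fp}(\lambda t,\sigma r)&=(\lambda t',\sigma r',Y),\label{eq:PhiF}\\
\Phi_{pg}(\chi^u(g)t,\chi^s(g)r)&=(\chi^u(g)t',\chi^s(g)r',\Ad(g^{-1})Y).\label{eq:Phig}
\end{align}
For $g$ in a compact set, \eqref{eq:Phig} holds on a square of fixed size. For $g\in G_0$ it holds on all of $\square_\eps$: the set of $(t,r)$ where it holds contains zero, is closed, and is open by uniqueness of coordinates.

The values of $Y$, over all $p\in P$ and $(t,r)\in\square_\eps$, therefore form a compact $\Ad(G_0)$-invariant set. Let $V$ be its span. The closure $C$ of $\Ad(G_0)|_V$ in $GL(V)$ is a compact group. Let $C$ act on the maps $\Phi_p$ through their third component. Passing to limits in \eqref{eq:Phig}, we get
\begin{equation}\label{eq:kappa}
q\in O(p)\quad\Longrightarrow\quad\Phi_q=\kappa\Phi_p\text{ on }\square_\eps\text{ for some }\kappa\in C.
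\end{equation}
Since $P=O(p_*)D$, we have the following description, valid on a square of fixed size:
\begin{equation}\label{eq:family}
\text{each $\Phi_q$ is obtained from some $\kappa\Phi_{p_*}$ by the rule \eqref{eq:Phig}, with $(\kappa,g)\in C\times D$.}
\end{equation}

\begin{lemma}\label{lem:suinv}
There is $\delta>0$ such that $\Phi_p|\square_\delta$ is constant along the orbits of $u$ and $s$.
\end{lemma}
\begin{proof}
Let $V(p)$ be the span of the third component of $\Phi_p$ on a sufficiently small square. These spans stabilize as the square shrinks, so $V(p)$ is well defined. By \eqref{eq:family}, its dimension does not depend on $p$, and a single square $\square_\delta$ works for all $p$. So $V(p)$ is continuous in $p$. It is $F$-invariant by \eqref{eq:PhiF}, and hence equal to a fixed subspace $V_0$.

For $q\in O(p)$, the restriction $\kappa(p,q)$ to $V_0$ of the element in \eqref{eq:kappa} is uniquely determined by the germs of $\Phi_p$ and $\Phi_q$ at zero. Thus \eqref{eq:PhiF} gives
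\[
\kappa(Fp,Fq)=\kappa(p,q).
\]
Also, $\kappa(p_j,q_j)\to\mathrm{id}$ whenever $d(p_j,q_j)\to0$. Indeed, by compactness and continuity, any limit fixes the third component of some $\Phi_p$ on $\square_\delta$, and so fixes $V_0$.

By \ref{II}, the points $u_\tau p$ and $s_\tau p$ lie in $O(p)$. Iterating backward for the first and forward for the second gives $\kappa(p,u_\tau p)=\kappa(p,s_\tau p)=\mathrm{id}$.
\end{proof}

\subsection{The homogeneous structure}\label{sec:alg}
We use the next lemma twice.

\begin{lemma}\label{lem:homog}
Let $Q\subset P$ be compact, connected, and invariant under $u$, $s$ and a closed connected subgroup $L\subset G$ with Lie algebra $\mathfrak l$. Suppose that the maps $(t,r,g)\mapsto u_ts_r(q)g$, with $q\in Q$ and $g\in L$, are local coordinates on $Q$. Suppose also that on some fixed square, $\Phi_q$ is the same for all $q\in Q$.

Then $Q=\Gamma\backslash H$ for a connected Lie group $H$ and a cocompact lattice $\Gamma$. The flows and $L$ act by right translations, and the Lie algebra of $H$ is $\RR U\oplus\RR S\oplus\mathfrak l$, where $U$ and $S$ generate $u$ and $s$. In particular, $\Phi_q$ is real analytic near zero.
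\end{lemma}
\begin{proof}
Lift the flows, and the action of the universal cover $\tilde L$, to the universal cover $\tilde Q$. For $x,y\in\tilde Q$, define a homeomorphism between neighborhoods of uniform size by
\[
\psi_{x,y}(u_ts_r(x)g)=u_ts_r(y)g.
\]
It commutes with small displacements along $u$ and $\tilde L$. It also commutes with small displacements along $s$, because
\[
s_\rho\big(u_ts_r(x)g\big)=u_{t'}s_{r'+r}(x)\exp(Y)g,\qquad (t',r',Y)=\Phi(t,\rho/\chi^s(g)),
\]
and the parameters on the right do not depend on $x$. Hence, near any point $x'$ of its domain, $\psi_{x,y}$ agrees with $\psi_{x',\psi_{x,y}(x')}$.

The graphs of these maps therefore fit together into a foliation of $\tilde Q\times\tilde Q$, each leaf of which covers both factors. As $\tilde Q$ is simply connected, each leaf is the graph of a homeomorphism. So the group $H$ of homeomorphisms commuting with $u$, $s$ and $\tilde L$ acts simply transitively on $\tilde Q$. Give $H$ the compact-open topology. Evaluation at a base point $x$ is a homeomorphism $H\to\tilde Q$, since $h(x')$ is obtained from $h(x)$ by the same displacements that lead from $x$ to $x'$. By Theorem \ref{thm:MZ}, $H$ is a Lie group.

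Identify $\tilde Q$ with $H$. The deck group is a cocompact lattice $\Gamma$. The flows and $\tilde L$ commute with left translations, so they act by right translations. By Proposition \ref{prop:flows}, $\mathfrak l$ normalizes the lines $\RR U$ and $\RR S$. In particular $\RR U+\mathfrak l$ is a subalgebra. Injectivity of the coordinates shows that $U\notin\mathfrak l$ and $S\notin\RR U+\mathfrak l$, and counting dimensions gives the direct sum. The coordinates are thus analytic charts on $H$, so $\Phi$ is analytic.
\end{proof}

\begin{lemma}\label{lem:const}
On some fixed square, $\Phi_q$ is the same for all $q\in P$.
\end{lemma}
\begin{proof}
Let $Q(p)$ be the closure of the orbit of $p$ under the group generated by $u$ and $s$. We have $Q(u_ts_r(p)g)=Q(p)g$, so as in \S\ref{sec:dich} these sets vary continuously and partition $P$. Put $Q=Q(p_*)$. For $q\in Q$, we have $qg\in Q$ exactly when $Qg=Q$. Let $L$ be the identity component of the closed subgroup defined by this condition. By Lemma \ref{lem:suinv} and continuity, Lemma \ref{lem:homog} applies to $Q$ and $L$. So $\Phi_{p_*}$ is analytic near zero.

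By \eqref{eq:family}, all the maps $\Phi_q$ are analytic on a fixed square, with Taylor coefficients that are continuous functions of $(\kappa,g)\in C\times D$. Since $C\times D$ is compact and $q\mapsto\Phi_q$ is continuous, each Taylor coefficient $a(q)$ of each component is a continuous function on $P$. By \eqref{eq:PhiF}, $a(Fq)=c\,a(q)$ for a constant $c>0$. If $c\ne1$, then $a=0$ because $a$ is bounded. If $c=1$, then $a$ is constant by transitivity.
\end{proof}

Now apply Lemma \ref{lem:homog} with $Q=P$ and $L=G$. We get $P=\Gamma\backslash H$ with $H$ simply connected. Let $\tilde F$ be a lift of $F$ to $H$, and put $\vartheta(h)=\tilde F(e)^{-1}\tilde F(h)$. By Proposition \ref{prop:flows}, $\vartheta(hx)=\vartheta(h)\vartheta(x)$ whenever $x$ is $\exp tU$, $\exp rS$, or in the image of $\tilde G$. These elements generate $H$, so $\vartheta$ is an automorphism. Its derivative acts on $\RR U$, $\RR S$ and $\fg$ by the scalars $\lambda$, $\sigma$ and $1$.

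Divide $H$ by the kernel of its action on $P$, which is a $\vartheta$-invariant normal subgroup contained in $\Gamma$. Then $G$ maps to $H$, injectively on $K$. So $M=\Gamma\backslash H/K$ and $f$ is affine. The center leaves are dense because the $G$-orbits are.

Finally, the derivative of $\vartheta$ multiplies $Z=[U,S]$ by $\lambda\sigma$. This number differs from $\lambda$ and $\sigma$, so $Z\in\fg$. As $\fg$ normalizes $\RR U$ and $\RR S$, it normalizes $\RR Z$, and $U,S,Z$ span an ideal. If $Z=0$, the ideal is $\RR^2$. Otherwise write $[Z,U]=aU$ and $[Z,S]=bS$. Then $0=[Z,Z]=(a+b)Z$, so the ideal is the Heisenberg algebra if $a=0$, and $\mathfrak{sl}_2(\RR)$ if $a\ne0$. This is case \ref{c3}, and the proof of Theorem \ref{thm:class} is complete.\qed

\subsection{Proof of Corollary \ref{cor:measures}}\label{sec:cor}
By Theorem \ref{thm:measure}, $\mu'$ is the projection of a $G$-invariant probability measure $\nu$ on $P$.

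In cases \ref{c1} and \ref{c2}, the conditional measures of $\nu$ on the compact $G_0$-orbits are the invariant probabilities. The group $G_0$ has a lattice and so is unimodular. Hence these conditional measures project to the normalized volumes on the fibers. The image of $\nu$ in $B$ is $A$-invariant. This proves (a).

In case \ref{c3}, lift $\nu$ to a Radon measure $\tilde\nu$ on $H$. It is invariant under $\Gamma$ on the left and under $G$ on the right. The group $H$ is unimodular, and so is each closed normal subgroup $N$. Left and right $N$-invariance of $\tilde\nu$ are therefore equivalent, since both mean that its conditional measures on the cosets of $N$ are Haar measures.

The closure $N_0$ of the image of $G_0$ is normal in $H$. So $\tilde\nu$ is left invariant under the group $\Gamma_1=\overline{\Gamma N_0}$. By \ref{II}, each set $O(\Gamma h)=\Gamma\backslash\Gamma_1h$ is invariant under both flows. Hence $\Gamma_1$ contains all conjugates of $\exp tU$ and $\exp rS$, and thus the closed normal subgroup that they generate. It follows that $\tilde\nu$ is right invariant under this subgroup as well as under $G$, so it is Haar measure.

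The same conclusion holds for the zero potential, so $\mu_\ph=\mu_0$. Comparing the two Gibbs estimates in Theorem \ref{thm:CPZ} shows that $S_n\ph-n(P(\ph)-P(0))$ is uniformly bounded.\qed

\appendix
\section{Lemmas on center charts}\label{appendix}

\begin{proof}[Proof of Lemma \ref{lem:charts}]
For $p=F^np_0$, the two inclusions in \eqref{eq:uniform} are condition \ref{N1} for $f^n$ and $f^{-n}$. These maps are injective on balls of a fixed radius $r_0$, because $p_0$ is. We take $r_0$ so small that such balls are mapped into center plaques. The Arzel\`a--Ascoli theorem shows that $P$ is compact, and $\pi(P)=M$ because it contains the orbit of $x_0$.

Center plaques vary continuously in the $C^1$ topology. So \eqref{eq:uniform} passes to limits after a slight change of the constants, and each limit maps $X$ continuously into a single leaf.

Suppose that $\xi\ne\xi'$ lie in a ball of radius $r_0$. Take $\theta$ small compared with $d(\xi,\xi')$ and $r_0$. By injectivity and the second inclusion, $d^c(F^np_0\xi,F^np_0\xi')\ge\delta$ for all $n$. Hence $p\xi\ne p\xi'$ for every $p\in P$, after decreasing $r_0$ if necessary.

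Finally, fix $\theta<r_0/2$ and the corresponding $\delta$. The image of $p$ is open and closed in its leaf, and each ball $W^c_\delta(y)$ is evenly covered by the sets $p^{-1}W^c_\delta(y)\cap B(\xi,\theta)$ with $\xi\in p^{-1}(y)$. So $p$ is a covering onto the leaf.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slide}]
Inside a center-stable leaf, sliding along local stable leaves is a homeomorphism between nearby center plaques. By \eqref{eq:uniform}, any fixed path from $o$ in $X$ can be cut into finitely many pieces, independently of $p$, each of which is mapped into a small plaque. So if $\eta$ is small, the sliding map can be continued along this path with displacement less than $\eps$, uniformly in $p$. The result does not change under small deformations of the path.

Cover $\overline{B(o,R)}$ by finitely many small balls, and join $o$ to each of them by a fixed path. This defines $q$ on each ball. To check agreement on overlaps, we need only consider finitely many loops. They are contractible in $X$, and their contractions can again be cut into finitely many small pieces, independently of $p$. So the definitions agree once $\eta$ is small enough.

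The resulting map is continuous in $(p,y)$. It is unique because a local stable leaf meets a center plaque at most once, so that two such maps agree on an open and closed set.
\end{proof}

\end{document}
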